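\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\RR{\mathfrak{R}}
\def\BB{\mathfrak{B}}
\def\OO{{\mathfrak O}}
\def\hh{{\mathfrak h}}
\def\fg{{\mathfrak g}}
\def\pp{{\mathfrak p}}
\def\nn{{\mathfrak n}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Fil{\mathrm{Fil}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\AGL{\mathrm{AGL}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Superelliptic Jacobians and splitting fields]{Homomorphisms of superelliptic Jacobians and splitting fields in zero and large characteristic}
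\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime and $K$ a field containing a primitive $\ell$th root of unity. Let $f\in K[x]$ have degree $n\ge4$ prime to $\ell$ and doubly transitive Galois group. Zarhin proved that if $h$ is a second such polynomial and the two splitting fields are linearly disjoint, then there are no nonzero homomorphisms between the Jacobians of $y^\ell=f(x)$ and $y^\ell=h(x)$, with a possible exception in positive characteristic. We prove that the exception does not occur when both genera are at least $10$ and the characteristic is large in terms of $\ell$ and the degrees. Neither restriction can be omitted. In characteristic zero, and in large characteristic when $y^\ell=f(x)$ has genus at least $10$, we also remove all hypotheses on $h$: a nonzero homomorphism forces $f$ to split over the splitting field of $h$, unless $n$ is prime and $\Gal(f)=\AGL_1(\F_n)$.
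\end{abstract}

\maketitle

\section{Definitions, notations, statements}

Throughout, $\ell$ is an odd prime and $K$ is a field of characteristic different from $\ell$ containing a primitive $\ell$th root of unity $\zeta$. Its algebraic closure is $K_a$, and $\Gal(K)=\Aut(K_a/K)$. Homomorphisms and isogenies of abelian varieties are taken over $K_a$. A superscript $0$ on $\Hom$ or $\End$ means tensoring with $\Q$.

A separable polynomial $f\in K[x]$ of degree $n$ has a set of roots $\RR_f$, a splitting field $K(\RR_f)$ and a Galois group $\Gal(f)$. Let $C_{f,\ell}$ be the smooth projective model of $y^\ell=f(x)$ and $J(C_{f,\ell})$ its Jacobian. The genus is $g=r(\ell-1)/2$, where $r=n-1$ if $\ell\nmid n$ and $r=n-2$ if $\ell\mid n$. The {\sl heart} $Q_f$ is the $r$-dimensional $\Gal(f)$-module of functions $\RR_f\to\F_\ell$ with sum zero, taken modulo constants when $\ell\mid n$.

\begin{defn}
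We call $f$ {\sl admissible} if $n\ge4$, the group $\Gal(f)$ is doubly transitive, and $\End_{\Gal(f)}(Q_f)=\F_\ell$.
\end{defn}

The last condition follows from double transitivity if $\ell\nmid n$, and from $3$-transitivity in general \cite{Klemm}. By Lemma \ref{heart}, it can fail only for affine groups of degree a power of $\ell$ and for groups with socle $\PSU_3(q)$, $\ell\mid q+1$.

Zarhin \cite[Theorems 1.1 and 4.3]{Z1} considered two admissible polynomials $f,h$ with linearly disjoint splitting fields. He proved that either $\Hom(J(C_{f,\ell}),J(C_{h,\ell}))=0$, or $\fchar(K)=p>0$ and both Jacobians are isogenous to powers of one abelian variety defined over $\bar\F_p$. We eliminate the second alternative for large $p$ and weaken the hypotheses.

To each pair $(\ell,n)$ with $g\ge10$, Theorem \ref{rigid} attaches a number $p_0(\ell,n)$. We say that $\fchar(K)$ is {\sl good for} $(\ell,n)$ if it is zero, or if $g\ge10$ and $\fchar(K)>p_0(\ell,n)$.

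\begin{thm}[Main Theorem]\label{main}
Let $f\in K[x]$ be admissible of degree $n$, and let $h\in K[x]$ be any separable polynomial of degree $m\ge2$. Suppose that $\fchar(K)$ is good for $(\ell,n)$. Then
$$\Hom(J(C_{f,\ell}),J(C_{h,\ell}))=0,\qquad \Hom(J(C_{h,\ell}),J(C_{f,\ell}))=0$$
in each of the following cases.
\begin{enumerate}
\item[(i)] The degree $[K(\RR_f,\RR_h):K(\RR_h)]$ is not a power of $\ell$, and $\Gal(f)$ is not $\AGL_1(\F_n)$ with $n$ a prime different from $\ell$. (If $n$ is not a power of $\ell$, the first condition just says that $K(\RR_f)\not\subset K(\RR_h)$.)
\item[(ii)] The splitting fields of $f$ and $h$ are linearly disjoint over $K$, and $\fchar(K)=0$.
\item[(iii)] The splitting fields are linearly disjoint over $K$, the polynomial $h$ is admissible, and $\fchar(K)$ is also good for $(\ell,m)$.
\end{enumerate}
\end{thm}

The examples in Section \ref{proofm} show that $\AGL_1(\F_n)$ must be excluded in (i), that admissibility cannot be replaced by double transitivity, and that in characteristic $p$ some lower bounds on both $p$ and $g$ are necessary. Our proof gives no explicit value of $p_0$, and we do not claim that the bound $g\ge10$ is optimal.

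\begin{rem}
The second alternative was excluded for all $p$ in \cite[Theorem 4.5]{Z1} when $\ell\mid n$, $n\ge9$ and $\Gal(f)=\mathbf S_n$ or $\mathbf A_n$. The sequel \cite{Z2} treats pairs of the same odd degree without assuming double transitivity. It shows under various Galois conditions that an isogeny produces an element of $\End^0(J(C_{f,\ell}))$ of prime order dividing $n$. The finite group used in Section \ref{proofA} is a variant of the one constructed there. Case (i) is easy when $\End(J(C_{f,\ell}))=\Z[\zeta_\ell]$. This equality is known for many groups in characteristic zero \cite{Z3,Z4}, and for most ordinary Jacobians with group $\mathbf S_n$ or $\mathbf A_n$ \cite{Z5}. We do not need to know the endomorphism ring.

The Ax--Schanuel theorem was applied to supersingular loci in characteristic $p$ by Urbanik and Yang \cite{UY}. We apply it to isogeny classes with arbitrary Newton polygon. The fibered Castelnuovo--de Franchis argument of Lemma \ref{cdf} follows \cite{CLZ,GST}.
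\end{rem}

Section \ref{statements} states two more general theorems, from which Theorem \ref{main} is deduced in Section \ref{proofm}. Section \ref{rep} collects the group theory; it uses the classification of doubly transitive groups. The first general theorem is proved in Section \ref{proofA}, and the second in Sections \ref{MT} and \ref{large}.

\section{Homomorphisms of abelian varieties: statements}\label{statements}

We abbreviate $C=C_{f,\ell}$, $X=J(C)$, $\RR=\RR_f$, $G=\Gal(f)$, $Q=Q_f$. The branch locus $\BB$ of $x:C\to\PP^1$ is $\RR$ or $\RR\cup\{\infty\}$ and has $r+2$ points. We call $f$ {\sl exceptional} if $n$ is a prime different from $\ell$, $G=\AGL_1(\F_n)$, and $f$ has the form $c(x-a)^n+b$.

\begin{thm}\label{general}
Let $f$ be admissible and let $Y$ be any abelian variety over $K$ with $\Hom(X,Y)\ne0$. Suppose that the Galois group $N$ of $f$ over $K(Y[\ell^\infty])$ is nontrivial.
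\begin{enumerate}
\item[(i)] If $\fchar(K)=0$, then $n$ is a prime different from $\ell$, $G=\AGL_1(\F_n)$, $|N|=n$, and $X$ has complex multiplication by $\Q(\zeta_{n\ell})$.
\item[(ii)] If $\fchar(K)=p>0$, then $X$ is isogenous to a power of a simple abelian variety defined over $\bar\F_p$.
\end{enumerate}
\end{thm}

\begin{thm}\label{rigid}
For each $(\ell,n)$ with $n\ge4$ and $g\ge10$ there is a number $p_0(\ell,n)$ with the following property. If $\fchar(K)=p>p_0(\ell,n)$, $f$ is admissible of degree $n$, and $X$ is isogenous to an abelian variety defined over $\bar\F_p$, then $f$ is exceptional.
\end{thm}

\begin{rem}\label{tate}
Put $E=\Q(\zeta_\ell)$, $\OO=\Z[\zeta_\ell]$ and $\lambda=(1-\zeta_\ell)$. The automorphism $\delta:(x,y)\mapsto(x,\zeta y)$ makes $T_\ell(X)$ a free $\OO_\lambda$-module of rank $r$, whose reduction modulo $\lambda$ is the Galois module $Q$ \cite{PS,Sch}. In particular $K(X[\ell^\infty],\RR)/K(\RR)$ is a pro-$\ell$ extension, for every separable $f$.

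Let $n\ge4$, so that $Q$ is a faithful $G$-module. Put $V=T_\ell(X)\otimes_{\OO_\lambda}\bar E_\lambda$, and let $\Gamma\subset\GL(V)$ be the image of $\Gal(K)$. It maps onto $G$ with pro-$\ell$ kernel. Reduction modulo $\lambda$ gives
\begin{equation}\label{red}
\dim\End_F(V)\le\dim\End_F(Q)\qquad\text{for every subgroup }F\subset\Gamma.
\end{equation}
If $f$ is admissible, then $\End_\Gamma(V)$ therefore consists of scalars. This has two consequences. By Poincar\'e reducibility, $0$ and $X$ are the only abelian subvarieties stable under $\OO$ and $\Gal(K)$. Also, $\Gamma$ is transitive on the summands of any direct sum decomposition of $V$ that it preserves.
\end{rem}

\section{Proof of Main Theorem}\label{proofm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y=J(C_{h,\ell})$ and suppose that $\Hom(X,Y)\ne0$. By Remark \ref{tate}, the group $N$ of Theorem \ref{general} has $\ell$-power index in $N'=\Gal(f/K(\RR_h))$.

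In case (i) we get $N\ne1$, and Theorems \ref{general} and \ref{rigid} contradict the hypothesis on $G$. For the assertion in parentheses, note that a nontrivial normal subgroup of $G$ is transitive, so its order is divisible by $n$.

In cases (ii) and (iii) we have $N'=G$, so $|N|$ is even. In characteristic zero this contradicts Theorem \ref{general}(i). In characteristic $p$ we find that $f$ is exceptional, and by symmetry so is $h$. Then $K(\RR_f)$ contains $K(\zeta_n)$, which has even degree $n-1$ over $K$, and similarly for $h$. Thus both splitting fields contain the unique quadratic extension of $K$ in $K\bar\F_p$. This contradicts linear disjointness.
\end{proof}

\begin{ex}
Let $n\ge5$ be a prime different from $\ell$ and $K=\Q(\zeta_\ell)(u,v)$. The polynomials $x^n-u$ and $x^n-v$ have group $\AGL_1(\F_n)$ and different splitting fields, but they define isomorphic curves over $K_a$.
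\end{ex}

In the next three examples we construct $f$ over a field $K_1$ containing an algebraically closed field $k$, such that $X$ has an isogeny factor defined over $k$. Over the fraction field of $K_1\otimes_kK_1$, the two copies of $f$ then have linearly disjoint splitting fields, and there are nonzero homomorphisms between their Jacobians.

\begin{ex}[double transitivity is not enough]
Let $k=\C$ and $\ell=3$. The Hessian group $G\subset\PGL_3(\C)$ of order $216$ permutes doubly transitively the nine lines $uv(u+v)=0$, where $u=x_1^3-x_2^3$ and $v=x_2^3-x_3^3$. Let $K_1$ be the field of $G$-invariant rational functions on the dual plane. The generic line descends to a conic over $K_1$ with a divisor of degree $9$, hence to $\PP^1$. The divisor is given by a polynomial $f$ with Galois group $G$. Geometrically $C_{f,3}$ is the cover $w^3=uv(u+v)$ of the generic line, so it maps onto the smooth plane cubic with this equation.
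\end{ex}

\begin{ex}[small characteristic]
Let $k=\bar\F_p$, $K_1=k(a,b)$, and let $q\ge4$ be a power of $p$. Then $x^q+ax+b$ has group $\AGL_1(\F_q)$ and is admissible. Its curve is geometrically $y^\ell=x^q-x$.
\end{ex}

\begin{ex}[small genus]
Let $\ell=3$ and $k=\bar\F_p$, where $p$ is any odd prime with $p\equiv2\bmod3$. We construct a quartic with group $\mathbf S_4$ and supersingular Jacobian, using the lattices of \cite{Vo}.

Let $Z/k$ be the elliptic curve with an action of $\OO$. Let $v$ be the generic point of the plane curve $\sum_{i=1}^3v_i^{p+1}=0$, let $\Omega$ be an algebraic closure of $k(v)$, and let $\Lambda=\mathrm W(\Omega)^3$, where $\mathrm W$ denotes Witt vectors. The Dieudonn\'e module of $Z^3$ is the sum of two $\OO$-eigenspaces $\Lambda e_1\oplus\Lambda e_2$, with Frobenius $e_1\mapsto e_2\mapsto-pe_1$. If $\tilde v\in\Lambda$ lifts $v$, the lattice
$$\{z\in\Lambda: z\cdot\tilde v\equiv0\bmod p\}\,e_1\ \oplus\ (\Lambda+p^{-1}\mathrm W(\Omega)\tilde v)\,e_2$$
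is self-dual and stable under Frobenius and Verschiebung. It defines a principally polarized threefold $X_v$ with an $\OO$-action and a $p$-power quasi-isogeny to $Z^3$.

An $\OO$-linear endomorphism of $X_v$ lies in $\mathrm M_3(E)$. It preserves the first summand and its $p^2$-Frobenius twist, hence their sum $\Lambda e_1$. Its transposed reduction has the eigenvector $v$, so it is scalar. Thus $X_v$ has no nontrivial $\OO$-linear idempotents. The indecomposable polarized factors of $X_v$ are $\OO$-stable because $1+\zeta_3+\zeta_3^2=0$. So $X_v$ is indecomposable, and it is a Jacobian \cite{OU}. By the Torelli theorem and the Hurwitz formula, the curve is $y^3=\prod_{i=1}^4(x-\alpha_i)$.

Each of the $24$ signed permutation matrices $w$ of determinant $1$ identifies $X_v$ with its conjugate $X_{wv}$. This gives a semilinear automorphism of $X_v$, and hence of the curve, commuting with $\zeta_3$. These automorphisms act on $X_v[\lambda]=\F_3^3$ by $24$ matrices that are distinct up to sign. They therefore induce all permutations of the four branch points $\alpha_i$. So if $u,u'$ are indeterminates, $\prod(x-u\alpha_i-u')$ has group $\mathbf S_4$ over the field $K_1$ generated over $k$ by its coefficients.
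\end{ex}

\section{Representation theory}\label{rep}

The socle of a doubly transitive group $G$ lies in every nontrivial normal subgroup. It is either regular and elementary abelian (the {\sl affine} case) or simple and nonabelian. The simple socles are listed in \cite[\S7.7]{DM}. They are doubly transitive, except for $\PSL_2(8)$ in degree $28$. For Schur multipliers see \cite{Atlas}.

\begin{lem}\label{heart}
Let $G$ be doubly transitive. Then $\End_G(Q)=\F_\ell$, unless $\ell\mid n$, $G$ is not $3$-transitive, and $G$ is affine or has socle $\PSU_3(q)$ with $\ell\mid q+1$. If $G$ is simple, then always $\dim\End_G(Q)\le3$.
\end{lem}

\begin{proof}
Put $P=\F_\ell^\RR$. If $\ell\nmid n$, then $P=\F_\ell\oplus Q$ and $\dim\End_G(P)=2$, which gives the result. Let $\ell\mid n$ and $\bar P=P/\F_\ell$. Then $\End(Q)$ embeds in $\bar P\otimes\bar P$, the space of functions on $\RR^2$ modulo those of the form $a(x)+b(y)$. A symmetric class has a unique symmetric representative vanishing on the diagonal. So the symmetric invariants have dimension $1$.

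Let $c$ be the dimension of the invariants in the skew part $\bigwedge^2P/\bar P$. The coboundary map embeds this part in the alternating functions on $\RR^3$. Hence $c=0$ if $G$ induces a transposition on every $3$-element subset. This covers $3$-transitive groups, $\PSL_d(q)$ for $d\ge3$, and $\mathbf A_7$ in degree $15$. (The last two are transitive on ordered triangles and on ordered collinear triples.)

Since $(\bigwedge^2P)^G=0$, we also have
$$c\le\dim H^1(G,\bar P)\le\dim\Hom(G_\alpha,\F_\ell)+\dim H^2(G,\F_\ell),$$
where $G_\alpha$ is a point stabilizer. For an odd prime $\ell\mid n$, both terms vanish for $\PSL_2(q)$ in degree $q+1$, the Suzuki and Ree groups (including $\mathrm{P\Gamma L}_2(8)$ in degree $28$), $\mathrm{Sp}_{2d}(2)$ with $d\ge3$, $\PSL_2(11)$ in degree $11$, $\mathrm{HS}$ and $\mathrm{Co}_3$. For $\PSU_3(q)$ each term is at most $1$, and both vanish if $\ell\nmid q+1$. This exhausts the list.
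\end{proof}

\begin{lem}\label{multone}
Let $f$ be admissible, and let $F$ be a finite normal subgroup of $\Gamma$ with nontrivial image in $G$. Then the $F$-module $V$ is multiplicity free.

Suppose that $G$ is affine with socle $A$ of order $s^d$, $s$ prime. Let $F_1$ be a Sylow $s$-subgroup of the preimage of $A$ in $F$. Then $F_1$ is abelian and $V$ is multiplicity free for $F_1$.
\end{lem}

\begin{proof}
By Remark \ref{tate}, the constituents of $V$ for any finite normal subgroup of $\Gamma$ have a common dimension and a common multiplicity $e$. If the socle is simple and doubly transitive, then $\dim\End_F(V)\le3$ by \eqref{red} and Lemma \ref{heart}, so $e=1$. For $\PSL_2(8)$ in degree $28$, take an element of order $7$ if $\ell\ne7$, and of order $3$ if $\ell=7$. It fixes no point, respectively one point. A lift to $F$ of the same order has trace $-1$ on $V$, so $e=1$.

Let $G$ be affine. If $s\ne\ell$, then $F_1\cong A$ and $V$ is the sum of its nontrivial characters. If $s=\ell$, then $F_1$ is an $\ell$-group normal in $\Gamma$. Since $\ell\nmid\dim V=n-2$, its constituents have dimension $1$. Let $e$ be their multiplicity. The $\OO_\lambda$-algebra generated by $F_1$ has rank $(n-2)/e$, and it maps onto the image of $\F_\ell[A]$ in $\End(Q)$. If $\mathfrak a$ is the augmentation ideal, then $Q=\mathfrak a/\mathrm{Ann}(\mathfrak a)$. So the annihilator of $Q$ is $\mathrm{Ann}(\mathfrak a^2)$, of dimension $d+1$. Thus $(n-2)/e\ge n-d-1$. Since $n=\ell^d>2d$, we get $e=1$.
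\end{proof}

\begin{lem}\label{tensor}
Keep the hypotheses on $f$ and $F$, and let $\ell=3$, $3\nmid n$, $n>10$. Then $\Gamma$ does not preserve a nonempty set of pairwise commuting unital subalgebras of $\End(V)$ isomorphic to $\mathrm M_3(\bar E_\lambda)$.
\end{lem}

\begin{proof}
Suppose that it preserves such a set with $e$ members. Then $3^e\mid n-1$. We claim that the order of the socle $S$ of $G$ does not divide $e!$. Prime powers dividing $e!$ are less than $2^e$. For affine groups, and for the infinite families of groups of Lie type, $|S|$ is divisible by a prime power that is at least $n-1$. The claim is clear for $\mathbf A_n$. In the other cases $n\le276$, so $e\le5$, while $|S|>120$.

Hence the subgroup $F_0\subset F$ that normalizes each of the $e$ algebras has nontrivial image in $G$. It is normal in $\Gamma$, so this image contains $S$.

If $S$ is simple and nonabelian, let $F_1$ be the last term of the derived series of the preimage of $S$ in $F_0$. It is perfect, and $S$ is its only nonabelian composition factor. By Lemma \ref{multone} it does not centralize a copy of $\mathrm M_3$. So $S$ is a composition factor of a finite subgroup of $\PGL_3(\C)$. By the classical list of these subgroups, $S$ is $\mathbf A_5$, $\mathbf A_6$ or $\PSL_2(7)$. Then $n\le10$.

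If $G$ is affine, take $F_1\subset F_0$ as in Lemma \ref{multone}. It acts nontrivially on the sum of the traceless parts of the algebras, a space of dimension $8e$. By the Frattini argument, its normalizer in $\Gamma$ maps onto $G$. So the normalizer permutes the $n-1$ nontrivial characters of $F_1$ transitively, and $n-1\le8e$. Together with $3^e\mid n-1$, this again gives $n\le10$.
\end{proof}

\begin{lem}\label{aut}
Let $n\ge4$, let $G$ be doubly transitive, and let $\fchar(K)$ be zero or greater than $n+1$. If the centralizer of $\delta$ in $\Aut(C_{K_a})$ is larger than $\langle\delta\rangle$, then $f$ is exceptional.
\end{lem}

\begin{proof}
The centralizer induces a nontrivial group $\Pi\subset\PGL_2(K_a)$. It acts faithfully on $\BB$, so it is tame, and it is normalized by $G$. Either $\Pi$ preserves $\RR$ and $G\Pi$ is doubly transitive on $\RR$, or $G\Pi$ is $3$-transitive on $\BB$. A minimal normal subgroup of $G\Pi$ inside $\Pi$ is transitive on that set. It is $\mathbf A_5$, the four-group, or cyclic of prime order.

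In the first case the set has $5$ or $6$ points, whereas orbits of $\mathbf A_5$ on $\PP^1$ have at least $12$. In the second case $n=4$ and the four-group fixes $\infty$, which is impossible. In the third case $G\Pi$ is not $3$-transitive. So $n$ is prime, $G=\AGL_1(\F_n)$, and $\RR$ is an orbit of a cyclic subgroup of $\Pi$.

If $n\ne\ell$, this subgroup fixes $\infty$, so $f$ is exceptional. If $n=\ell$, the cross-ratios of the roots lie in $K$. Then $G$ embeds in $\PGL_2(K_a)$, which is impossible for $n\ge5$.
\end{proof}

\section{Homomorphisms of abelian varieties: proofs}\label{proofA}

\begin{proof}[Proof of Theorem \ref{general}]
The sum of the images of all homomorphisms $Y\to X$ is nonzero and stable under $\OO$ and $\Gal(K)$. So it equals $X$. Consequently
$$V_\ell(X)=\Hom^0(Y,X)\otimes_{\End^0(Y)}V_\ell(Y),\qquad \End^0(X)=\End_{\End^0(Y)}\Hom^0(Y,X).$$
The group $\Gal(K(Y[\ell^\infty]))$ acts trivially on $V_\ell(Y)$ and on $\End^0(Y)$, and through a finite group on $\Hom^0(Y,X)$. Its image $F$ in $\Gamma$ is therefore a finite normal subgroup contained in $\End^0(X)^*$. It maps onto $N$.

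By Lemma \ref{multone}, the centralizer of the semisimple algebra $E[F]\subset\End^0(X)$ in $\End(V_\ell(X))$ is the $\Q_\ell$-span of its center. Hence $X$ is of CM-type.

Let $\fchar(K)=p$. By Grothendieck's theorem \cite{Oort}, $X$ is isogenous to an abelian variety over $\bar\F_p$. An abelian variety over $\bar\F_p$ is isogenous to all its Galois conjugates, by powers of Frobenius. So each isotypic component of $X$ is stable under $\Gal(K)$, as well as under $\OO$. This proves (ii).

Now let $\fchar(K)=0$. The center $\mathcal C=\prod L_j$ of $\End^0(X)$ lies in the center of $E[F]$. So all the CM-fields $L_j$ embed in some $\Q(\zeta_M)$. If $G$ is affine we can use $F_1$ in place of $F$. We then take $M=s\ell$ if $s\ne\ell$, and $M$ a power of $\ell$ if $s=\ell$.

The group $\Gal(K(\zeta_M))$ acts trivially on $\mathcal C$. Indeed, it fixes all values of the characters of $\mathcal C$ on the Lie algebra of $X$. So each isomorphism $L_j\to L_{j'}$ that it induces respects the CM-types. These types are primitive and belong to pairwise non-isogenous simple abelian varieties. Hence $j=j'$ and the isomorphism is the identity.

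We next prove the following claim: {\sl if a subgroup of $\Gal(K)$ acts trivially on $\mathcal C$ and has nonabelian image in $G$, then $f$ is exceptional.} By the Skolem--Noether theorem, an element $\sigma$ of the subgroup acts on $\End^0(X)$ as conjugation by some $u_\sigma\in\End^0(X)^*$. For every prime $\ell'$ the centralizer of $\End^0(X)$ on $V_{\ell'}(X)$ is $\mathcal C\otimes\Q_{\ell'}$. So $\sigma$ acts on $V_{\ell'}(X)$ as $u_\sigma$ times a central element. A commutator $[\sigma,\tau]$ thus acts on all Tate modules as the same element $u=[u_\sigma,u_\tau]$. It follows that $u$ is an automorphism of $X$. It commutes with $\delta$ and preserves the Weil pairings, hence the principal polarization. By the Torelli theorem, $u$ or $-u$ comes from an automorphism of $C$. If $[\sigma,\tau]$ is nontrivial in $G$, then $u$ is not scalar on $Q$, because $G$ has trivial center. So $\pm u\notin\langle\delta\rangle$, and Lemma \ref{aut} proves the claim.

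Put $G_1=\Gal(f/K(\zeta_M))$. If $G_1$ is nonabelian, then $f$ is exceptional. Otherwise $G_1$ is a nontrivial abelian normal subgroup, so $G$ is affine with socle $G_1$. Then $n-1$ divides $[K(\zeta_M):K]$, and our choice of $M$ forces $n=s\ne\ell$. In both cases $n$ is a prime different from $\ell$, $G=\AGL_1(\F_n)$, and $E[F_1]\cong\Q(\zeta_{n\ell})$.

Finally suppose that $|N|>n$. Then $N$ is nonabelian, and the claim applied to $\Gal(K(Y[\ell^\infty]))$ shows that $f$ is exceptional. We may assume that $f=cx^n+b$. Let $\gamma(x,y)=(\zeta_nx,y)$. Some element of $F$ conjugates $\gamma$ to $\gamma^i$ with $i\not\equiv1\bmod n$, and it commutes with $\delta$. So $\gamma$ and $\gamma^i$ have the same eigenvalues on each $\delta$-eigenspace of regular differentials. For $a=(\ell-1)/2$, one such eigenspace has the basis $x^{j-1}dx/y^a$, $1\le j\le w$, where $w=\lfloor na/\ell\rfloor$ satisfies $0<w<n-1$. Thus $\{1,\dots,w\}\subset\F_n$ is stable under multiplication by $i$. Its sum $w(w+1)/2$ is nonzero, so $i\equiv1$. This contradiction proves (i).
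\end{proof}

\section{Mumford--Tate domains}\label{MT}

In this section $K$ is a countable subfield of $\C$ and $f\in K[x]$ is admissible. Write $H=H^1(C,\C)=\bigoplus_{a\in\F_\ell^*}H_a$ for the decomposition into $\delta$-eigenspaces, and $\omega=H^{1,0}$. For $0<a<\ell$ we have
$$\omega_a:=\omega\cap H_a=\{P(x)\,dx/y^a:\deg P<n_a\},\qquad n_a=\lceil na/\ell\rceil-1,\qquad n_a+n_{-a}=r.$$
The space $H_{-a}$ is both the dual and the complex conjugate of $H_a$.

Let $\hh\subset\End(H)$ be the complex Lie algebra of the derived Mumford--Tate group of $X$. Put $\pp=\hh^{-1,1}\subset\Hom(H^{1,0},H^{0,1})$ and $\mu=\dim\pp$. An ordering of $\BB$ gives a point $z_0\in\mathcal M_{0,r+2}(\C)$. Let $\mathcal S$ be its Zariski closure over $\bar\Q$, and $t=\dim\mathcal S$.

\begin{prop}\label{dimension}
Suppose that $g\ge9$ and $\mu\le2t-2$. Then $\ell=3$, $n\equiv1\bmod3$ and $t=\mu=2$. Moreover, $\hh$ has an ideal $\mathfrak{sl}_3$ for which $H_1$ is a multiple of a three-dimensional simple module.
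\end{prop}

\subsection*{Galois actions}
Hodge classes on abelian varieties are absolute Hodge \cite{D2}. We use three standard consequences. The point $z_0$ is Hodge generic in $\mathcal S$. In de Rham cohomology, $\hh$ is defined over $K$. In $\ell$-adic cohomology, $\hh$ is normalized by $\Gal(K)$.

Let $\fg_i$ ($i\in I$) be the simple ideals of $\hh$ that do not preserve $\omega$, so that $\pp=\bigoplus\pp_i$ with $0\ne\pp_i\subset\fg_i$. Put $H^{(i)}=\fg_iH$, and let $H^{(0)}$ be the common kernel of the $\fg_i$. Only two Hodge types occur in $H$, so $\fg_i$ kills $H^{(j)}$ for $j\ne i$. Hence $H=H^{(0)}\oplus\bigoplus_{i\in I}H^{(i)}$. The summands are compatible with $\delta$, with the Hodge decomposition and with complex conjugation. The action of $\Gal(K)$ on $H^1_{\rm dR}(C/K)\otimes K_a$ preserves $H_a$, $\omega_a$ and $H^{(0)}$, and it permutes $I$.

By a {\sl quotient} we mean a curve $C'$ of genus at least $2$ whose function field is a proper $\delta$-stable subfield of $\C(C)$. Let $d$ be the degree of $C\to C'$ and $r'$ the common dimension of the spaces $H_a(C')\subset H_a$. Then $\delta$ has $r'+2$ fixed points on $C'$. Any one space $H_a(C')$ determines $H^1(C')$, and hence $C'$: the function field is generated by the ratios $u$ of regular differentials $\eta$ and by the functions $\eta/du$. In particular $C'$ is defined over $K_a$, since abelian subvarieties of $X$ are. We need two facts.
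\begin{itemize}
\item[(A)] {\sl If $C'$ is a quotient, then $H^1(C')$ contains no nonzero $\Gal(K)$-stable subspace of $H^1_{\rm dR}(C/K)\otimes K_a$.} Such a subspace would vanish on all conjugates of the identity component of $\ker(X\to J(C'))$. These conjugates generate $X$, by Remark \ref{tate}.
\item[(B)] {\sl Given $\hh$-isotypic components of $H_a$ and $H_b$, some semilinear automorphism of $H$ normalizes $\hh$, carries $H_a$ to $H_b$, and carries the first component to the second.} Indeed, $\Aut(\C)$ acts on $H^1(C,\Q)\otimes\C$ and permutes the $H_a$ transitively. By Remark \ref{tate}, the $\ell$-adic Galois action is transitive on the components of each $H_a$.
\end{itemize}

\subsection*{Constant periods}
The period map at the smooth point $z_0$ of $\mathcal S$ has the form $z\mapsto(1+\xi(z))\omega$, with $\xi(z)\in\pp$. An {\sl arc} is a nonconstant holomorphic map from a small disc to $\mathcal S$ sending $0$ to $z_0$. Given an arc with parameter $s$, let $U_a\subset\omega_a$ be the common kernel of all $\xi(s)$. It consists of the classes that stay holomorphic under parallel transport.

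\begin{lem}\label{cdf}
Suppose that $0<a<\ell/2$, $U_a\ne0$ and $\dim(U_a\oplus U_{-a})\ge2$. Then there is a quotient $C'$ with $\omega_{\pm a}(C')=U_{\pm a}$ and $d(r'-1)<r-1$.
\end{lem}

\begin{proof}
Consider the family of curves $C_s$ over the disc. Let $\eta\in U_{\pm a}$. Integrate the corresponding forms along the fibers, starting at a ramification section. The periods are constant, so the differential of this integral is a closed holomorphic $1$-form $\tilde\eta$ on the total space. It is an eigenform of $\delta$.

Fix $0\ne\eta_1\in U_a$ and write $\tilde\eta_1\wedge\tilde\eta=\theta\wedge ds$, with $\theta$ regular on each fiber. If $\eta\in U_{-a}$, then $\theta$ is $\delta$-invariant, so $\theta=0$. If $\eta\in U_a$, then $\theta=P(x)dx/y^{2a}$ with $\deg P<n$. Near $y=0$ both $1$-forms have primitives divisible by $y^{\ell-a}$. So $\theta$ vanishes there to order at least $2\ell-2a-1$, while $dx/y^{2a}$ has order $\ell-2a-1$. Thus $P$ vanishes at all $n$ roots, and again $\theta=0$.

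Let $\mathcal K$ be the field of meromorphic functions $u$ on the total space with $du\wedge\tilde\eta_1=0$. It is $\delta$-stable. Since $\tilde\eta_1$ is nonzero on every fiber, no fiber is a zero or a pole of such a function $u\ne0$. So $\mathcal K$ embeds in each $\C(C_s)$. Because the forms are closed, $\mathcal K$ contains the ratios $\tilde\eta/\tilde\eta_1$, one of which is a nonconstant function $u$, and it contains all $\tilde\eta/du$. Thus $\mathcal K=\C(C')$ for a curve $C'$ to which $U_a\oplus U_{-a}$ descends. Its genus $g'$ is at least $2$, so the map from the total space to $C'$ is holomorphic. Forms pulled back from $C'$ therefore have constant periods, and $\omega_{\pm a}(C')=U_{\pm a}$.

The maps $C_s\to C'$ are ramified, since $C_s$ varies in moduli. So $d\ge2$ and $g-1>d(g'-1)$. This gives $r-dr'>-2(d-1)/(\ell-1)\ge1-d$.
\end{proof}

The invariant quadratic differentials on $C$ are $P(x)dx^2/y^\ell$ with $\deg P\le r-2$. So a tangent vector to $\mathcal M_{0,r+2}$ is a functional $\theta$ on these polynomials. Its image under the period map is the pairing $(P,P')\mapsto\theta(PP')$ on $\omega_a\times\omega_{-a}$. In particular, the tangent space of $\mathcal S$ embeds as a subspace $\mathcal T\subset\pp$, and $t\le\mu$.

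\begin{lem}\label{hankel}
Let $0<a<\ell/2$ and $n_a>0$. Suppose that all nonzero elements of a plane in $\mathcal T$ have the same rank $\rho$ on $H_a$. Then $\rho=n_a$ or $3\rho\ge r$.
\end{lem}

\begin{proof}
Regard $\theta\ne0$ as a functional on binary forms of degree $r-2$. By Sylvester's theorem \cite[\S1.3]{IK}, its apolar ideal is generated by two forms of degrees $\rho'\le r-\rho'$, and the pairing has rank $\min(\rho',n_a)$. Suppose that $\rho<n_a$ and $3\rho<r$. Then $\rho'=\rho$. Let $P_\theta$ be the generator of degree $\rho$.

If $\theta_1,\theta_2$ span the plane, then $P_{\theta_1}P_{\theta_2}$ is apolar to every $\theta$ in the plane and has degree less than $r-\rho$. So $P_\theta$ divides it. Hence there are two independent members with the same $P_\theta$, and this form is apolar to the whole plane. Let $l$ be one of its linear factors. Among the functionals apolar to $P_\theta$, those apolar to $P_\theta/l$ form a hyperplane. So some nonzero member of the plane has rank less than $\rho$, a contradiction.
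\end{proof}

\begin{proof}[Proof of Proposition \ref{dimension}]
We have $2\le t\le\mu$. Call a subspace $\pp'\subset\pp$ {\sl large} if its codimension is at most $(\mu+1)/2$. This number is less than $t$, so there is an arc along which $\xi(s)\in\pp'$. For this arc, $U_a$ contains every form of $\omega_a$ killed by $\pp'$.

{\bf Step 1.} {\sl The group $\Gal(K)$ is transitive on $I$, and $H_a^{(i)}\ne0$ whenever $i\in I$ and $0<n_a<r$.}

If there are several orbits, then one orbit $J$ is such that $\bigoplus_{i\notin J}\pp_i$ is large. Choose $a<\ell/2$ with $\sum_{i\in J}H_a^{(i)}\ne0$. Lemma \ref{cdf} puts this sum inside some $H^1(C')$, contrary to (A). If $H_a^{(i)}=0$ and $0<n_a<r$, then by transitivity $\pp$ kills $H_{\pm a}$. Lemma \ref{cdf} gives $H_a\subset H^1(C')$, again contrary to (A).

{\bf Step 2.} {\sl The number $k=|I|$ equals $1$.}

If $n\le2\ell$, then $n_a=1$ for some $a$. Every $H_a^{(i)}$ meets $\omega_a$, so $k=1$.

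Let $n>2\ell$, so that $r\ge9$, and suppose that $k\ge2$. Put $a=(\ell-1)/2$, $w=\dim H_a^{(i)}\ge2$ and $j=\lfloor k/2\rfloor$. For a subset $J\subset I$ of size $j$, the space $\bigoplus_{i\notin J}\pp_i$ is large. We obtain a quotient $C'$ whose cohomology contains $H_a^{(0)}$ and all $H_a^{(i)}$ with $i\in J$. By (A), $H_a^{(0)}=0$. So $r=kw$ and
$$d(jw-1)\le d(r'-1)<kw-1.$$
If $d=2$, the covering involution commutes with $\delta$. Then $f$ is exceptional by Lemma \ref{aut}, and $t=0$. So $d\ge3$, and the inequality forces $k=3$. Now $w\ge3$, hence $d=3$ and $r'=w$.

Thus $H_a(C')$ is one of the three spaces $H_a^{(i)}$, and $C'$ has at most three Galois conjugates. The $n$ points $(\alpha,0)$ of $C$ map to the $w+2<n$ fixed points of $\delta$ on $C'$. So two of them have the same image. By double transitivity, any two of them have the same image in some conjugate of $C'$. Hence $n-1\le3\cdot2$, which is false.

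We write $\fg$ for the only ideal $\fg_i$.

{\bf Step 3.} {\sl If $0<a<\ell/2$, then no large subspace kills two independent forms in $\omega_a\oplus\omega_{-a}$ of which one lies in $\omega_a$.}

Otherwise Lemma \ref{cdf} gives a quotient $C'$. The $\hh$-module $H_a(C')$ is killed by some $\xi(s)\ne0$, hence by $\fg$. It also contains $H_a^{(0)}$. So $H_a(C')=H_a^{(0)}$, contrary to (A).

We now use Satake's list \cite[1.3.9]{D1} of the possibilities for $\fg$, for $\pp$, and for a nontrivial simple $\fg$-submodule $W\subset H$. As $\mu\ge2$, they are the following.
\begin{itemize}
\item[(a)] $\mathfrak{sp}_{2q}$ with $\pp=\mathrm{Sym}^2\C^q$, $q\ge2$, or $\mathfrak{so}_{2q}$ with $\pp=\bigwedge^2\C^q$, $q\ge5$. Here $W$ is the standard module.
\item[(b)] $\mathfrak{sl}_{u+v}$ with $\pp=\Hom(\C^u,\C^v)$, $u,v\ge2$. Here $W$ is the standard module or its dual.
\item[(c)] $\mathfrak{so}_{\mu+2}$ with $\pp=\C^\mu$, $\mu\ge5$. Here $W$ is a spin or half-spin module.
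\item[(d)] $\mathfrak{sl}_{\mu+1}$ with $\pp=\C^\mu$. Here $W=\bigwedge^j\C^{\mu+1}$ and $\dim W^{1,0}=\binom\mu{j-1}$.
\end{itemize}

{\bf Step 4.} {\sl We have $n>2\ell$.}

Otherwise $\ell\ge5$ and some $n_a$ equals $1$. Then $\fg H_a$ is simple, and we are in case (d) with $j=1$. The other simple ideals of $\hh$ kill $\fg H_a$, by Schur's lemma. By (B), every $H_b$ is a direct sum of $(\mu+1)$-dimensional simple modules, on which distinct simple ideals act, one on each.

Suppose that $n_b\ge2$ for some $b<\ell/2$. The module $\fg H_b$ has Hodge numbers $(1,\mu)$ or $(\mu,1)$, while $n_{-b}\ge n_b\ge2$. So $\dim H_b^{(0)}\ge\mu+1$. Step 3, applied to $\pp$, gives $H_b^{(0)}\cap\omega_b=0$. Hence the Hodge numbers are $(\mu,1)$. A nonzero form in $\omega_b$ is then killed by a hyperplane of $\pp$, which also kills $H_{-b}^{(0)}\subset\omega_{-b}$. This contradicts Step 3.

So $n_{(\ell-1)/2}\le1$. Since $g\ge9$, this means that $n=4$ and $\ell\ge7$. Exactly one simple ideal acts on each $H_b$. By the action of $\Aut(\C)$, the set of $b$ for which this ideal is $\fg$ is a coset of a subgroup of $\F_\ell^*$. By Step 1 it is the set $\ell/4<b<3\ell/4$. It has at least $(\ell-1)/2$ elements and omits $1$. So its complement is a subgroup of index $2$, and $\ell\equiv1\bmod4$. Then $\ell\ge13$ and this subgroup contains $2$. But some power of $2$ lies between $\ell/4$ and $\ell/2$, a contradiction.

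{\bf Step 5.} Put $a=(\ell-1)/2$. Since $n>2\ell$ and $g\ge9$, we have
$$3\le n_a\le n_{-a},\qquad r\le3n_a+1.$$
Let $W\subset\fg H_a$ be simple, and let $0\ne\eta\in W^{1,0}$.

In case (a), $W\cong W^*$ also occurs in $H_{-a}$. The annihilator of $\eta$ in $\pp$ has codimension $q$, respectively $q-1$, so it is large. This contradicts Step 3. The same argument applies to $\mathfrak{so}_6$ with $\pp=\bigwedge^2\C^3$ and $W$ standard.

In case (b) with $u,v\ge3$, take $\eta$ and a nonzero holomorphic form in $W^*\subset H_{-a}$. Their common annihilator has codimension $u+v-1\le(uv+1)/2$, contrary to Step 3. If $\min(u,v)=2$, then $H_a\ne W$, so $H_a$ has another summand that is isomorphic to $W$, isomorphic to $W^*$, or trivial. The annihilator of $\eta$ is large, and it kills a second form in that summand or in its dual. This again contradicts Step 3.

In case (c) we have $t\ge4$, so $\mathcal T$ contains a plane that is totally isotropic for the natural quadratic form on $\pp$. Its nonzero elements have rank $\rho=\frac14\dim\fg H_a$ on $H_a$. Since $2\rho\le n_a$ and $4\rho\le r$, this contradicts Lemma \ref{hankel}.

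In case (d), every nonzero element of $\pp$ has on $W$ the rank
$$\binom{\mu-1}{j-1}=\frac{j(\mu+1-j)}{\mu(\mu+1)}\dim W\le\frac13\dim W.$$
Equality holds only if $\mu=2$ or $(\mu,j)=(3,2)$. Let $\rho$ be the rank on $H_a$. If $\rho=n_a$, then all $W$ have $j=1$, and $r=(\mu+1)n_a+\dim H_a^{(0)}$. This forces $\mu=2$ and $\dim H_a^{(0)}\le1$. By (B), $H_a$ has no trivial $\hh$-submodule, so $H_a^{(0)}=0$ and $3\rho=r$. Lemma \ref{hankel} therefore gives $3\rho=r$ in every case.

So $H_a^{(0)}=0$, and either $\mu=2$, or $\mu=3$ and all $W$ have $j=2$. The latter is the case of $\mathfrak{so}_6$ excluded above. So $\mu=t=2$. If $j=2$ occurs, then the annihilator of $\eta$ is a hyperplane, and we get a contradiction as in case (b). Thus $H_a$ is a multiple of the standard module, and $r=3n_a$. For $\ell\ge5$ we would have $3n_a\ge6n/5-3>n-1$. Hence $\ell=3$, and $3\mid r$ gives $n\equiv1\bmod3$.
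\end{proof}

\section{Large characteristic}\label{large}

Let $X$ be an abelian variety over a finitely generated field $K_0$ of characteristic zero. By \cite{D2}, the de Rham realization of $\hh$ is defined over $K_0$ and does not depend on the complex embedding. The projector $e$ of $\End(H^1_{\rm dR})$ onto $\hh$, orthogonal for the trace form, is an absolute Hodge class. It is horizontal for the Gauss--Manin connection $\nabla$.

Choose a smooth $\Z[1/2]$-algebra $R$ with fraction field $K_0$, over which $X$ extends to an abelian scheme and $e$ is defined. Then $e$ is a Hodge class at every complex point of $R$. Its image $\hh_R$ has a Hodge filtration $\Fil^1\subset\Fil^0\subset\hh_R$ by direct summands, with $\Fil^1$ of rank $\mu$. After localizing $R$, the trace form is perfect on $\hh_R$ and $\Fil^0=(\Fil^1)^\perp$. Let $\nu$ be the number of positive roots of $\hh$.

\begin{prop}\label{flat}
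Let $R\to k$ be a homomorphism to a separably closed field of characteristic $p$. Suppose that $X_k$ is isogenous to an abelian variety defined over $\bar\F_p$. Then $\hh_k$ has a $\nu$-dimensional Lie subalgebra $\nn$ that consists of nilpotent operators, is stable under $\nabla_\partial$ for every derivation $\partial$ of $k$, and satisfies
$$\dim\hh_k/(\nn+\Fil^0)\ge\mu/2.$$
\end{prop}

\begin{proof}
The isogeny is defined over $k$, by Chow's theorem. So there are a smooth geometrically connected $\F_q$-algebra $B\subset k$ containing the image of $R$, an abelian variety $A/\F_q$, and an isogeny $X_B\to A_B$. We enlarge $q$ when necessary. Lift $B$ to a $p$-adically complete formally smooth algebra $\tilde B$ over $\mathrm W=\mathrm W(\F_q)$, with a Frobenius lift $\sigma$. Lift $R\to B$ to $R\to\tilde B$. Put $M=H^1_{\rm dR}(X/R)\otimes\tilde B$ and $M_0=H^1_{\rm cris}(A/\mathrm W)[1/p]$. By crystalline Dieudonn\'e theory \cite{BBM}, the isogeny gives $M[1/p]=M_0\otimes_{\mathrm W}\tilde B$, compatibly with the connections and with the Frobenius $\varphi$. Moreover,
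\begin{equation}\label{strong}
\varphi\bigl(\sigma^*(\Fil^1M+pM)\bigr)=pM.
\end{equation}

Being horizontal, $e$ is constant. It defines a semisimple subalgebra $\hh_0\subset\End(M_0)$. By the theorem of Blasius and Wintenberger \cite{Bl}, a Hodge class of weight zero in the de Rham cohomology tensors of an abelian variety over a number field is fixed by crystalline Frobenius at unramified places of good reduction. Take a $\mathrm W$-point of $\tilde B$, and apply this theorem at an algebraic $\mathrm W$-point of $R$ with the same reduction. Since $e$ is horizontal, it follows that $e$ commutes with $\varphi$. So $\hh_0$ is $\varphi$-stable.

The Frobenius endomorphism $\pi$ of $A$ acts semisimply on $M_0$. After enlarging $q$, it acts on $\hh_0$ through a maximal torus of the adjoint group. Let $L/\Q_p$ be a finite Galois extension that contains $\mathrm W$ and splits this torus. We may assume that $L$ has residue field $\F_q$. The determinants of $\pi$ on the nilradicals of two opposite Borel subalgebras for this torus are mutually inverse. Let $\nn_0\subset\hh_0\otimes L$ be one of them on which the determinant has valuation $\ge0$. Extend $\sigma$ to $L$. Then $\varphi$ is a semilinear automorphism of $\hh_0\otimes L$, and some $\varphi^m$ with $m>0$ is a positive power of $\pi$.

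The ring $\mathcal D=\mathcal O_L\otimes_{\mathrm W}\tilde B_{(p)}$ is a discrete valuation ring whose residue field is the fraction field of $B$. Consider the lattices
$$\Lambda=\hh_R\otimes\mathcal D,\qquad\Lambda'=p^{-1}\Fil^1\Lambda+\Fil^0\Lambda+p\Lambda.$$
They are the images under $e$ of the endomorphism lattices of $M$ and of $\Fil^1M+pM$. So \eqref{strong} gives $\varphi(\sigma^*\Lambda')=\Lambda$. Let $v,v'$ be the valuations on $\bigwedge^\nu(\hh_0\otimes L)$ defined by $\Lambda,\Lambda'$. Then $v(\varphi w)=v'(w)$. If $w$ spans $\bigwedge^\nu\nn_0$, it follows that
$$\sum_{j=0}^{m-1}\bigl(v'(\varphi^jw)-v(\varphi^jw)\bigr)=v(\varphi^mw)-v(w)\ge0.$$
Choose $j$ for which the summand is nonnegative. Let $\mathcal N$ and $\mathcal N'$ be the intersections of $\Lambda$ and $\Lambda'$ with the $\mathcal D[1/p]$-span of $\varphi^j\nn_0$. Then
\begin{equation}\label{lengths}
\mathrm{length}\bigl(\mathcal N'/(\mathcal N\cap\mathcal N')\bigr)\ge\mathrm{length}\bigl(\mathcal N/(\mathcal N\cap\mathcal N')\bigr).
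\end{equation}
We normalize lengths so that $\mathcal D/p$ has length $1$.

The lattice $\mathcal N$ is a $\nabla$-stable direct summand of $\Lambda$. So $\nn=\mathcal N\otimes k$ is a $\nabla$-stable subalgebra of dimension $\nu$ consisting of nilpotent operators, and $\nn\subset\nn^\perp$. Put
$$c=\dim\hh_k/(\nn+\Fil^0)=\dim(\nn^\perp\cap\Fil^1).$$
The module on the right of \eqref{lengths} is the image of $\mathcal N$ in $\Lambda/(\Fil^0\Lambda+p\Lambda)\cong(\mathcal D/p)^\mu$. The cokernel is generated by $c$ elements, so this module has length at least $\mu-c$. Multiplication by $p$ embeds the module on the left in the intersection of $\mathcal N/p$ and $\Fil^1\Lambda/p$ inside $\Lambda/p$. The socle of this intersection has dimension $\dim(\nn\cap\Fil^1)\le c$, so its length is at most $c$. Hence $c\ge\mu-c$.
\end{proof}

We use the Ax--Schanuel theorem \cite[Theorem 1.1]{BT} in the following form. Let $S$ be a smooth complex variety with a polarized integral variation of Hodge structure. Let $\check D$ be the compact dual of the period domain of its connected algebraic monodromy group, and let $Z\subset\check D$ be an algebraic subvariety. Suppose that an irreducible analytic germ $U\subset S$ is Zariski dense and that a local lift of the period map sends it into $Z$. Then $\dim U\le\dim S-\mathrm{codim}\,Z$.

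\begin{proof}[Proof of Theorem \ref{rigid}]
{\bf Step 1: a derivation.} Consider a counterexample with $p>n+1$. Let $L_0$ be the field generated over $\F_p(\zeta)$ by the cross-ratios of $\BB$. If $L_0$ is finite, then some nontrivial element of the noncyclic group $G$ acts trivially on it. This permutation of $\BB$ is induced by an element of $\PGL_2(K_a)$, which lifts to an automorphism of $C$ commuting with $\delta$. Lemma \ref{aut} then shows that $f$ is exceptional. So $L_0$ is infinite. Being finitely generated, it has a nonzero derivation.

Apply to the roots a generic element over $K$ of $\PGL_2$ if $\ell\mid n$, and of the affine group if $\ell\nmid n$. Replace $f$ by the monic polynomial with the new roots, and $K$ by the field generated by $\zeta$ and its coefficients. The curve is geometrically unchanged. The Galois group can only grow, so $f$ is still admissible. Now $K(\RR)$ is purely transcendental over $L_0$ and finite separable over $K$. Hence $K$ has a derivation whose extension to $K(\RR)$ does not kill all cross-ratios.

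{\bf Step 2: passage to characteristic zero.} Suppose that such data $(K_p,f_p,\partial_p)$ exist for infinitely many $p$. We may assume that they have the same group $G\subset\mathbf S_n$. Let $\mathbf K\subset\mathbf k$ be the ultraproducts of the fields $K_p$ and of their separable closures, for a nonprincipal ultrafilter. These are fields of characteristic zero with a derivation $\partial$. The Galois group of $f=(f_p)$ over $\mathbf K$ contains $G$.

Let $K_0\subset\mathbf K$ be generated by $\zeta$ and the coefficients of $f$, and let $K$ be the differential field generated by $K_0$. Then $f$ is admissible over $K$. Choose $R\subset K_0$ as above for $X=J(C_{f,\ell})$, containing $\zeta$, $1/\ell$, the coefficients of $f$ and the inverse of its discriminant. The inclusion $R\subset\mathbf K$ is induced by homomorphisms $R\to K_p$ taking $f$ to $f_p$, for all $p$ in some member of the ultrafilter. The ultraproduct of the algebras given by Proposition \ref{flat} is a $\nabla_\partial$-stable subalgebra $\nn\subset\hh\otimes\mathbf k$. It has dimension $\nu$, consists of nilpotent operators, and $\nn+\Fil^0$ has codimension at least $\mu/2$.

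Take a finitely generated differential subfield of $\mathbf k$ that contains $K$ and over which $\RR$, $\nn$ and the absolutely simple ideals of $\hh$ are defined. By Seidenberg's embedding theorem \cite{Sei}, it embeds in the field of meromorphic functions on a disc, with $\partial=d/ds$. Evaluation at a very general point, which we call $s=0$, embeds this countable field in $\C$. We are now in the setting of Section \ref{MT}, and the cross-ratios define an arc in $\mathcal S$.

{\bf Step 3: the inequality $\mu\le2t-2$.} Along the arc $\nn$ is parallel, and it is the nilradical of a Borel subalgebra of $\hh$. Let $\check D$ be the compact dual of the Mumford--Tate domain of $X$. By the Bruhat decomposition, $\exp\nn$ has finitely many orbits on $\check D$. The periods of the arc lie in the union $Z$ of the orbits of codimension at least $\mu/2$. This is a closed subvariety of codimension at least $\mu/2$.

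Let $J$ be the set of $i\in I$ for which the $\pp_i$-component of $\xi(s)$ is identically zero. Equivalently, the Kodaira--Spencer class of $\partial$ has zero component in $\fg_i/\Fil^0\fg_i$. This class is defined over $K$, so $J$ is $\Gal(K)$-stable. If $J\ne\emptyset$, choose $a<\ell/2$ with $\sum_{i\in J}H_a^{(i)}\ne0$. Lemma \ref{cdf} puts this sum inside some $H^1(C')$, contrary to (A). So $J=\emptyset$.

Let $S$ be the smooth locus of the Zariski closure of the arc over $\C$. Then $\dim S\le t$, and the generic Mumford--Tate group on $S$ is that of $X$. The connected monodromy group of $S$ is normal in its derived group, and the period map is constant in the remaining factors \cite{An}. Since $J=\emptyset$, the compact dual attached to the monodromy group is all of $\check D$. The Ax--Schanuel theorem gives $1\le t-\mu/2$.

{\bf Step 4: conclusion.} By Proposition \ref{dimension}, $\ell=3$ and $n\equiv1\bmod3$. Since $g\ge10$, we have $n>10$. Moreover, in the $\ell$-adic realization some simple ideal of $\hh$ generates a unital subalgebra $\mathrm M_3(\bar E_\lambda)$ of $\End(V)$. Its distinct $\Gal(K_0)$-conjugates commute with each other, because they come from distinct simple ideals.

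The Tate module is a lisse sheaf on the normal scheme $\mathrm{Spec}\,R$. So the image $\Gamma_p$ of $\Gal(K_p)$ is conjugate to a subgroup of the image of $\Gal(K_0)$. Hence $\Gamma_p$ also preserves such a set of subalgebras. On the other hand, $J(C_{f_p,\ell})$ is isogenous to an abelian variety over $\bar\F_p$. So the image of $\Gal(K_p\bar\F_p)$ is a finite normal subgroup of $\Gamma_p$. Its image in $G$ is nontrivial, since $G$ is not cyclic. This contradicts Lemma \ref{tensor}.
\end{proof}

\begin{rem}
The proof also covers $(\ell,n)=(7,4)$. The only pair with $g\ge8$ that it leaves open is $(3,10)$. There Proposition \ref{dimension} would give a Shimura surface generically contained in the superelliptic locus of genus $9$. This is excluded by Theorem 1.5 of the preprint \cite{CLZ}, which we have not used. With that theorem, the bound $g\ge10$ can be replaced by $g\ge8$ throughout.
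\end{rem}

\begin{thebibliography}{99}

\bibitem{An} Andr\'e, Y.: Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part. Compositio Math. {\bf 82}, 1--24 (1992).

\bibitem{BT} Bakker, B., Tsimerman, J.: The Ax--Schanuel conjecture for variations of Hodge structures. Invent. Math. {\bf 217}, 77--94 (2019).

\bibitem{BBM} Berthelot, P., Breen, L., Messing, W.: Th\'eorie de Dieudonn\'e cristalline II. Lecture Notes in Math. {\bf 930}, Springer, 1982.

\bibitem{Bl} Blasius, D.: A $p$-adic property of Hodge classes on abelian varieties. In: Motives, Proc. Sympos. Pure Math. {\bf 55}, Part 2, 293--308 (1994).

\bibitem{CLZ} Chen, K., Lu, X., Zuo, K.: Finiteness of hyperelliptic and superelliptic curves with CM Jacobians. arXiv:1611.08477.

\bibitem{Atlas} Conway, J. H., Curtis, R. T., Norton, S. P., Parker, R. A., Wilson, R. A.: Atlas of Finite Groups. Oxford University Press, 1985.

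\bibitem{D1} Deligne, P.: Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques. Proc. Sympos. Pure Math. {\bf 33}, Part 2, 247--289 (1979).

\bibitem{D2} Deligne, P.: Hodge cycles on abelian varieties. In: Lecture Notes in Math. {\bf 900}, 9--100, Springer, 1982.

\bibitem{DM} Dixon, J. D., Mortimer, B.: Permutation Groups. Springer, 1996.

\bibitem{GST} Gonz\'alez-Alonso, V., Stoppino, L., Torelli, S.: On the rank of the flat unitary summand of the Hodge bundle. Trans. Amer. Math. Soc. {\bf 372}, 8663--8677 (2019).

\bibitem{IK} Iarrobino, A., Kanev, V.: Power Sums, Gorenstein Algebras, and Determinantal Loci. Lecture Notes in Math. {\bf 1721}, Springer, 1999.

\bibitem{Klemm} Klemm, M.: \"Uber die Reduktion von Permutationsmoduln. Math. Z. {\bf 143}, 113--117 (1975).

\bibitem{Oort} Oort, F.: The isogeny class of a CM-type abelian variety is defined over a finite extension of the prime field. J. Pure Appl. Algebra {\bf 3}, 399--408 (1973).

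\bibitem{OU} Oort, F., Ueno, K.: Principally polarized abelian varieties of dimension two or three are Jacobian varieties. J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 20}, 377--381 (1973).

\bibitem{PS} Poonen, B., Schaefer, E.: Explicit descent for Jacobians of cyclic covers of the projective line. J. reine angew. Math. {\bf 488}, 141--188 (1997).

\bibitem{Sch} Schaefer, E.: Computing a Selmer group of a Jacobian using functions on the curve. Math. Ann. {\bf 310}, 447--471 (1998).

\bibitem{Sei} Seidenberg, A.: Abstract differential algebra and the analytic case. Proc. Amer. Math. Soc. {\bf 9}, 159--164 (1958); II, {\bf 23}, 689--691 (1969).

\bibitem{UY} Urbanik, D., Yang, Z.: Special loci in the moduli of curves. arXiv:2610.08382.

\bibitem{Vo} Vollaard, I.: The supersingular locus of the Shimura variety for $\mathrm{GU}(1,s)$. Canad. J. Math. {\bf 62}, 668--720 (2010).

\bibitem{Z3} Zarhin, Yu. G.: The endomorphism rings of Jacobians of cyclic covers of the projective line. Math. Proc. Cambridge Philos. Soc. {\bf 136}, 257--267 (2004).

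\bibitem{Z1} Zarhin, Yu. G.: Non-isogenous superelliptic Jacobians. Math. Z. {\bf 253}, 537--554 (2006); arXiv:math/0303001.

\bibitem{Z5} Zarhin, Yu. G.: Endomorphisms of ordinary superelliptic Jacobians. arXiv:1908.11715.

\bibitem{Z4} Zarhin, Yu. G.: Superelliptic jacobians and central simple representations. arXiv:2305.12022.

\bibitem{Z2} Zarhin, Yu. G.: Non-isogenous superelliptic jacobians II. Eur. J. Math. {\bf 10}, article 77 (2024).

\end{thebibliography}
\end{document}
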